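\documentclass[twocolumn,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\smallsection}[1]{\par\medskip{\it #1.---}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Optimal mode reduction for photon-number-resolved heralding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A photon counter that heralds a non-Gaussian state usually receives many optical modes without telling them apart. For one click at vanishing click probability, such an experiment is known to reduce to a two-mode problem. We establish an exact reduction for any number of counts, at any gain and loss. For every centered Gaussian source with $m$ signal modes, the states heralded by up to $n$ counts, and their probabilities, are those of a physical Gaussian state with only $2m\lceil n/2\rceil$ detector modes, supplemented by independent dark counts. This number is optimal for all $m$ and $n$. For pure sources the optimum is half as large. The same model reproduces all higher counts with an error exponentially small in $n$, however many modes reach the counter. As an application, we show that pulsed photon subtraction through a spectral slit of any width requires between $\lceil n/2\rceil$ and $2\lceil n/2\rceil$ modes, so that the usual models with one detector mode cannot be exact up to three counts.
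\end{abstract}

\maketitle

\section{Introduction}

Counting photons in one part of a Gaussian state is the most common way to prepare light with a negative Wigner function. Photon subtraction~\cite{Dakna} has produced small Schr\"odinger cat states with one click~\cite{Ourjoumtsev} and larger ones with number-resolving detectors~\cite{Gerrits}. The sources used in such experiments emit into many modes. A homodyne detector selects one of them, but the counter responds to everything that passes its filters.

Tualle-Brouri \emph{et al.}~\cite{TB} showed that this complexity can be removed when the mean number of detected photons is much smaller than one. Their mode reduction describes the state heralded by a single click with two effective modes. For a narrow filter it yields an equivalent circuit in which the counter sees one mode together with dark counts. Gerrits \emph{et al.}~\cite{Gerrits} fitted the subtraction of up to three photons with a model of the same kind, treating all photons of unmatched modes as dark counts. For several photons this is an assumption, since the discarded modes are correlated with the retained one.

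Much is known about how to calculate heralded states. There are multimode theories of photon subtraction for continuous-wave~\cite{Sasaki,Molmer} and pulsed light~\cite{Averchenko,Melalkia,Roux}, and general formulas for counting on Gaussian states~\cite{Su,Walschaers,Thomas}. The stellar decomposition~\cite{Motamedi} and the control-mode representation~\cite{Hanamura} factor a Gaussian operation out of the signal, and related methods optimize heralding probabilities~\cite{Fiurasek}. These approaches keep all the measured modes. The modewise decomposition of pure states~\cite{Botero} isolates a few modes, but through squeezing operations that change the photon number. Avagyan, Knill and Glancy~\cite{Avagyan} determined what a mode-blind counter reveals about a Gaussian state when there is no signal to herald. To our knowledge, it has remained unknown whether a multiphoton heralding experiment always has a physical equivalent whose size is independent of the number of modes in the source.

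Here we prove that it does, and we determine the smallest size that always suffices. For one homodyne mode and up to $n$ counts, it is $n$ detector modes, rounded up to an even number. Everything else that reaches the counter acts exactly as classical dark counts. The main difficulty is that the reduced state must obey the uncertainty relation while the dark-count probabilities stay nonnegative. For mixed states we resolve it by a variational argument.

The reduction, its optimality and its accuracy at higher counts are the subject of Sec.~\ref{sec:red}. Section~\ref{sec:app} treats the pulsed source of Ref.~\cite{TB}, and Sec.~\ref{sec:disc} concludes. Three Appendices contain the Gaussian integrals, the error estimates, and the extensions to a continuum of modes and to displaced states.

\section{Reduction of the detected field}\label{sec:red}

\subsection{Multimode source}

The signal $A$ consists of $m$ modes, and $M$ further modes $B$ reach the counter. Filters, losses and detector inefficiency are Gaussian operations, which we absorb into the state. The counter then measures the total photon number $\hat N_B$. By a \emph{source} we mean any centered Gaussian state $\rho$ of $AB$, pure or mixed. We take $M$ finite for now; Appendix~\ref{app:ext} removes this restriction.

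The quadratures obey $[\hat\xi_a,\hat\xi_b]=iJ_{ab}$, and the Wigner function is proportional to $\exp(-\xi^TV^{-1}\xi)$, so that the vacuum has $V=1$. Let $E$ be the matrix that embeds the $2m$ signal quadratures in the full phase space. We describe the source by the real symmetric matrix
\begin{equation}\label{Y}
Y=\frac{V-1}{V+1}=\begin{pmatrix}Y_A&L\\ L^T&K\end{pmatrix},
\end{equation}
where the blocks refer to $A$ and $B$. For any symmetric $X$ we write
\begin{equation}
\tilde X=JXJ=-JXJ^T .
\end{equation}
A matrix $Y$ describes a state if and only if
\begin{equation}\label{phys}
Y<1\qquad\text{and}\qquad Y\ge\tilde Y ,
\end{equation}
and the state is pure when $Y=\tilde Y$. This is a real form of the positivity criterion in the Bargmann representation~\cite{Motamedi}; a short proof is given in Appendix~\ref{app:gauss}.

Since $\tilde Y$ has the spectrum of $-Y$, Eq.~(\ref{phys}) implies that the ordered eigenvalues of $Y$ dominate those of $-Y$. Hence the norm of $Y$ is its largest eigenvalue,
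\begin{equation}\label{r}
r\equiv\|Y\|=\frac{V_{\max}-1}{V_{\max}+1}<1,
\end{equation}
where $V_{\max}$ is the largest eigenvalue of $V$. For the same reason,
\begin{equation}\label{nu}
\nu_j\equiv\frac{\tr Y^j}{2j}\ge0\qquad(j\ge1).
\end{equation}

\subsection{Conditioning on the count}

Let $\rho_j$ be the unnormalized signal state heralded by $j$ counts, so that $\Tr\rho_j$ is the heralding probability. We collect these states in $G(z)=\sum_jz^j\rho_j$. Define an operator $\Gamma(F)$ on $A$ by its expectation values in coherent states,
\begin{equation}\label{Gamma}
\langle\xi|\Gamma(F)|\xi\rangle=\exp[-\xi^T(1-F)\xi/2].
\end{equation}
A standard Gaussian integral (Appendix~\ref{app:gauss}) gives
\begin{subequations}\label{G}
\begin{align}
G(z)&=Q(z)\,\Theta(z),\\
Q(z)&=\exp\sum_{j\ge1}\nu_j(z^j-1),\\
\Theta(z)&=\det[1-zF(z)]^{1/2}\,\Gamma(F(z)),\\
F(z)&=Y_A+zL(1-zK)^{-1}L^T .\label{F}
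\end{align}
\end{subequations}
The factor $Q$ generates a compound Poisson distribution, in which groups of $j$ photons occur independently with mean number $\nu_j$. The factor $\Theta$ depends only on the $2m\times2m$ matrix $F(z)$. By the Schur complement formula,
\begin{equation}\label{schur}
E^T(1-zY)^{-1}E=[1-zF(z)]^{-1}.
\end{equation}
The expansion of $\Theta$ through order $z^n$ is therefore fixed by the moments $E^TY^jE$ with $j\le n+1$.

\subsection{Equivalent models}

A \emph{$k$-mode model} consists of a source $\rho'$ with the same signal modes and $k$ detector modes, and of a probability distribution $d_0,d_1,\dots$ of dark counts, independent of $\rho'$. When its counter shows $j$, the model prepares
\begin{equation}\label{model}
\rho_j^{\rm mod}=\sum_{i=0}^jd_{j-i}\,\rho'_i .
\end{equation}
Its generating operator is $D(z)G'(z)$, where $D(z)=\sum_jd_jz^j$. Primes on matrices and operators always refer to the model. The equivalent circuits of Refs.~\cite{TB,Gerrits} have $k=1$. We call a model \emph{exact up to $n$} if $\rho_j^{\rm mod}=\rho_j$ for all $j\le n$. This includes equality of the heralding probabilities.

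\smallsection{Theorem 1} Let $n\ge0$ and $l=\lceil n/2\rceil$.

(i) Every source has a model with $k=2ml$ that is exact up to $n$.

(ii) For all $m$ and $n$ there is a source for which no model with $k<2ml$ is exact up to $n$.

(iii) With $k=2m(l+1)$, the overflow outcome $\sum_{j>n}\rho_j$ can be reproduced as well.

(iv) For pure sources $k=ml$ suffices in (i), and this number is again optimal.
\medskip

Part (iii) covers all outcomes of a saturating counter. For $n=0$ it describes an on/off detector at arbitrary click probability. The next three subsections prove the theorem. In the constructions we take $n=2l$, since a model exact up to $2l$ is also exact up to $2l-1$.

\subsection{Elimination of modes}\label{sec:elim}

Equation~(\ref{G}) shows what is needed. The reduced matrix $Y'$ must have the same low moments as $Y$. Its rates $\nu'_j$ should not exceed the original ones, so that dark counts can supply the difference. With $\sigma=\sum_{j>n}\nu_j$, we require
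\begin{subequations}\label{cond}
\begin{gather}
E^TY'^jE=E^TY^jE\quad(1\le j\le n+1),\label{condA}\\
\nu'_j\le\nu_j\quad(1\le j\le n),\qquad\sigma'\le\sigma,\label{condB}\\
\|Y'\|\le r,\qquad Y'\ge\tilde Y'.\label{condC}
\end{gather}
\end{subequations}

\smallsection{Pure sources} Here the block Lanczos method~\cite{Golub} is enough. If $Y=\tilde Y$, then $Y$ anticommutes with $J$. The span of the columns of $E,YE,\dots,Y^lE$ is thus invariant under $J$. It is the phase space of the signal and of at most $ml$ detector modes. Let $Y'$ be the compression of $Y$ to this space. Then $Y'=\tilde Y'$ and $\|Y'\|\le r$. Since $Y'^aE=Y^aE$ for $a\le l$, the moments agree up to order $2l+1$. Odd traces vanish for both matrices, and even traces do not increase under compression. All conditions~(\ref{cond}) follow.

\smallsection{Mixed sources} For mixed states, compression can increase odd traces. For example, combine a squeezed mode, $Y=\mathrm{diag}(s,-s)$, and a thermal mode, $Y=\mathrm{diag}(\epsilon,\epsilon)$, on a balanced beam splitter. Compression to one output changes $\tr Y^3$ from $2\epsilon^3$ to $(\epsilon^3+3\epsilon s^2)/4$, which is larger for small $\epsilon$. We therefore proceed differently. We minimize $\tr(Y'+Y'^2)$ subject to~(\ref{cond}), with no restriction on the number of occupied modes, and show that a minimizer leaves almost all modes empty.

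\smallsection{Lemma} For $n=2l$, conditions~(\ref{cond}) can be met with $mn$ detector modes. With $mn+2m$ detector modes, one can require in addition
\begin{equation}\label{condD}
E^T(1-Y')^{-1}E=E^T(1-Y)^{-1}E .
\end{equation}

\smallsection{Step 1: a minimization problem} Let $\mathcal C$ be the convex cone of real symmetric matrices $X$, of the same size as $Y$, with $X\ge\tilde X$. As in Eqs.~(\ref{r}) and (\ref{nu}), every $X\in\mathcal C$ has $\tr X\ge0$, and $\|X\|$ is its largest eigenvalue. On $\mathcal C$, the remaining inequalities in~(\ref{cond}) read $\tr\phi(X)\le\tr\phi(Y)$, where $\phi(\lambda)$ runs over
\begin{equation}\label{phis}
\lambda^j\ (1\le j\le n),\qquad\sum_{j>n}\frac{\lambda^j}{j},\qquad(\lambda-r)_+^2 ,
\end{equation}
and $x_+=\max(x,0)$. These functions are continuously differentiable on $(-1,1)$ and vanish at zero. We impose the constraints through the penalty
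\begin{align}
\mathcal P(X)={}&\sum_{j=1}^{n+1}\|E^T(X^j-Y^j)E\|_2^2\nonumber\\
&+\sum_\phi[\tr\phi(X)-\tr\phi(Y)]_+^2 ,
\end{align}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. This avoids any regularity assumption on the constraints.

Fix $r_1$ with $r<r_1<1$. For $\beta>0$, let $X_\beta$ minimize
\begin{equation}\label{objective}
\tr(X+X^2)+\beta\,\mathcal P(X)
\end{equation}
on the compact set of $X\in\mathcal C$ with $\|X\|\le r_1$. Comparison with $X=Y$ gives $\beta\mathcal P(X_\beta)\le\tr(Y+Y^2)$, so $\mathcal P(X_\beta)\to0$ as $\beta\to\infty$. Because of the last function in~(\ref{phis}), $\|X_\beta\|<r_1$ for large $\beta$. We fix such a $\beta$. Then $X=X_\beta$ is a local minimum on $\mathcal C$ itself.

\smallsection{Step 2: the gradient} The gradient of~(\ref{objective}) at $X$ is
\begin{equation}\label{Z}
Z=p(X)+\sum_{j=1}^{n+1}\sum_{a+b=j-1}X^aE\Lambda_jE^TX^b ,
\end{equation}
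where the $\Lambda_j$ are real symmetric matrices, and $p(\lambda)=1+2\lambda+\sum_\phi c_\phi\,d\phi/d\lambda$ with all $c_\phi\ge0$. We can split $p=h+q$ so that
\begin{subequations}\label{hq}
\begin{gather}
h\text{ is an even polynomial of degree}\le2l,\\
h\ge1\text{ on }\mathbb R,\qquad\lambda q(\lambda)\ge2\lambda^2\text{ on }(-1,1).
\end{gather}
\end{subequations}
To do so, write the derivative of the series in~(\ref{phis}) as $\lambda^n+\lambda^{n+1}/(1-\lambda)$, assign all even monomials to $h$, and assign the rest to $q$. This is where we use that $n$ is even.

Minimality gives $\tr Z\Delta\ge0$ for all $\Delta\in\mathcal C$, and rescaling $X$ gives $\tr ZX=0$. The cone contains the linear space of matrices with $\Delta=\tilde\Delta$, so $Z=-\tilde Z=JZJ^T$. It also contains all $\Delta\ge0$, so $Z\ge0$. Finally $\tr Z(X-\tilde X)=2\tr ZX=0$, and both factors are positive semidefinite. Thus
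\begin{equation}\label{kkt}
Z\ge0,\qquad ZX=Z\tilde X .
\end{equation}
The signal space is invariant under $J$, so conjugating Eq.~(\ref{Z}) with $J$ gives a second expression for the same matrix,
\begin{equation}\label{Ztilde}
Z=p(-\tilde X)+\sum_{j=1}^{n+1}\sum_{a+b=j-1}\tilde X^aE\bar\Lambda_jE^T\tilde X^b ,
\end{equation}
with other real symmetric matrices $\bar\Lambda_j$. Moreover, the commutator of $X$ with Eq.~(\ref{Z}) telescopes to $\sum_j[X^j,E\Lambda_jE^T]$. For complex vectors $u_1,u_2$ we therefore have
\begin{equation}\label{comm}
u_1^\dagger XZu_2=u_1^\dagger ZXu_2\quad\text{if }E^Tu_1=E^Tu_2=0.
\end{equation}

\smallsection{Step 3: a subspace of small codimension} Since $h$ is positive, $h(\lambda)=|g(\lambda)|^2$ on the real axis, where
\begin{equation}
g(\lambda)=c\prod_{i=1}^s(\lambda-\zeta_i),\qquad s\le l,\quad\operatorname{Im}\zeta_i>0 .
\end{equation}
To a complex vector $y$ we associate
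\begin{equation}
v=g(X)^{-1}y,\qquad w=g(\tilde X)^{-1}y .
\end{equation}
Let $\mathcal Y$ be the space of all $y$ for which
\begin{equation}\label{calY}
E^TX^av=0,\qquad E^T\tilde X^aw=0\qquad(0\le a\le l).
\end{equation}
Each of the two families consists of $2m(l+1)$ linear conditions. Because $s\le l$, each family implies the $2m$ independent conditions $E^Ty=0$. The codimension of $\mathcal Y$ is therefore at most
\begin{equation}\label{codim}
4m(l+1)-2m=2m(n+1).
\end{equation}

We claim that $Zv=Zw$ for $y\in\mathcal Y$. Put $v_0=cv$ and $w_0=cw$, and define $v_i=(X-\zeta_i)v_{i-1}$ and $w_i=(\tilde X-\zeta_i)w_{i-1}$. All these vectors are annihilated by $E^T$, and $v_s=w_s=y$. Suppose that $Zv_i=Zw_i$. By Eq.~(\ref{kkt}), the vector $u=v_{i-1}-w_{i-1}$ obeys $Z(X-\zeta_i)u=0$, so
\begin{equation}
u^\dagger ZXu=\zeta_i\,u^\dagger Zu .
\end{equation}
The left side is real by Eq.~(\ref{comm}), while $\zeta_i$ is not. Hence $u^\dagger Zu=0$, and $Zu=0$ because $Z\ge0$. Descending from $i=s$ to $i=1$ proves the claim.

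\smallsection{Step 4: the subspace is unoccupied} Using the claim together with Eqs.~(\ref{kkt}) and (\ref{comm}), we find
\begin{align}
v^\dagger ZXv&=w^\dagger ZXv=w^\dagger XZv\nonumber\\
&=w^\dagger XZw=w^\dagger ZXw=w^\dagger Z\tilde Xw .
\end{align}
Insert Eq.~(\ref{Z}) in the first expression. The double sum contributes terms $(v^\dagger X^aE)\Lambda_j(E^TX^{b+1}v)$ with $a+b+1\le2l+1$. One of the two exponents is at most $l$, so each term vanishes by Eq.~(\ref{calY}). The same happens when Eq.~(\ref{Ztilde}) is inserted in the last expression. We are left with
\begin{equation}
v^\dagger Xp(X)v=w^\dagger\tilde Xp(-\tilde X)w .
\end{equation}
Now $v^\dagger Xh(X)v=y^\dagger Xy$. Since $h$ is even, also $w^\dagger\tilde Xh(-\tilde X)w=y^\dagger\tilde Xy$. Therefore
\begin{align}
0&=y^\dagger(X-\tilde X)y+v^\dagger Xq(X)v+w^\dagger(-\tilde X)q(-\tilde X)w\nonumber\\
&\ge2\|Xv\|^2+2\|\tilde Xw\|^2 ,\label{key}
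\end{align}
where we used $X\ge\tilde X$ and Eq.~(\ref{hq}). Thus $Xv=\tilde Xw=0$, and so $Xy=\tilde Xy=0$ for all $y\in\mathcal Y$.

By Eq.~(\ref{codim}), the real matrix obtained by stacking $E^T$, $X_\beta$ and $\tilde X_\beta$ has rank at most $2m(n+1)$. Let $X_\infty$ be a limit point of $X_\beta$ as $\beta\to\infty$. It has zero penalty and obeys the same rank bound. The common kernel of $E^T$, $X_\infty$ and $\tilde X_\infty$ is invariant under $J$. Its orthogonal complement is therefore the phase space of the signal and of at most $mn$ detector modes, and $X_\infty=Y'\oplus0$ with respect to this splitting. The matrix $Y'$, padded with vacuum modes if necessary, satisfies~(\ref{cond}).

\smallsection{Step 5: the additional constraint} To obtain Eq.~(\ref{condD}), add its squared violation to $\mathcal P$. This adds $(1-X)^{-1}E\Lambda E^T(1-X)^{-1}$ to Eq.~(\ref{Z}), and a corresponding term with $(1+\tilde X)^{-1}$ to Eq.~(\ref{Ztilde}). The commutator of $X$ with the new term is $[(1-X)^{-1},E\Lambda E^T]$, so Eq.~(\ref{comm}) still holds. We supplement~(\ref{calY}) by the $4m$ conditions
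\begin{equation}
E^T(1-X)^{-1}v=0,\qquad E^T(1+\tilde X)^{-1}w=0 ,
\end{equation}
which remove the new terms from Step 4. They cost $2m$ modes, and the Lemma is proved.

\subsection{Dark counts}\label{sec:dark}

Let $Y'$ satisfy~(\ref{cond}). We may assume $Y\ne0$, so that $\sigma>0$. Choose
\begin{subequations}\label{dark}
\begin{align}
D(z)&=\exp\sum_{j\ge1}\mu_j(z^j-1),\\
\mu_j&=\begin{cases}\nu_j-\nu_j',&j\le n,\\ (1-\sigma'/\sigma)\,\nu_j,&j>n.\end{cases}
\end{align}
\end{subequations}
By Eqs.~(\ref{nu}) and (\ref{condB}), $0\le\mu_j\le\nu_j$, so $D$ generates a probability distribution. The rates $\mu_j+\nu'_j$ of $DQ'$ equal those of $Q$ for $j\le n$, and the two sets of rates have the same sum. Hence $DQ'$ and $Q$ agree through order $z^n$. By Eqs.~(\ref{schur}) and (\ref{condA}), so do $\Theta'$ and $\Theta$. The model is therefore exact up to $n$.

This proves (i) and the sufficiency in (iv). Since $(1-Y)^{-1}=(V+1)/2$, Eq.~(\ref{condD}) states that the unconditioned signal state $\sum_j\rho_j$ is preserved too. Subtracting the outcomes $j\le n$ gives (iii).

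\subsection{Minimal number of modes}\label{sec:lower}

According to Eqs.~(\ref{Gamma}) and (\ref{G}),
\begin{equation}\label{aF}
e^{|\xi|^2/2}\langle\xi|G(z)|\xi\rangle=a(z)\,e^{\xi^TF(z)\xi/2},
\end{equation}
where $a(z)=\langle0|G(z)|0\rangle$ and $a(0)>0$. Dark counts change only the prefactor. Comparing values and second derivatives at $\xi=0$, we see that a model exact up to $n$ has $F'=F$ through order $z^n$. That is,
\begin{equation}\label{necessary}
Y_A'=Y_A,\qquad L'K'^jL'^T=LK^jL^T\quad(j<n).
\end{equation}
For the lower bounds it is enough to treat $n=2l-1$ with $l\ge1$.

\smallsection{Rank condition} Put
\begin{equation}\label{hankel}
\Phi=(L^T,KL^T,\dots,K^{l-1}L^T),\qquad H_l=\Phi^T\Phi .
\end{equation}
The block Hankel matrix $H_l$ contains the coefficients of $z,\dots,z^{2l-1}$ in $F$. Equation~(\ref{necessary}) gives $H_l=\Phi'^T\Phi'$, and $\Phi'$ has $2k$ rows. Every exact model thus has
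\begin{equation}\label{rank}
2k\ge\operatorname{rank}H_l .
\end{equation}
Consider the pure source with $m=1$ given by
\begin{equation}\label{chain}
Y=\frac{r_0}{2}\,\mathcal A\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad0<r_0<1,
\end{equation}
where $\mathcal A$ is the adjacency matrix of a path with sites $0,\dots,l$, and site $0$ is the signal. Its matrix $\Phi$ is block triangular and invertible. For $m$ copies of this source, $H_l$ has rank $2ml$, which completes the proof of (iv).

\smallsection{A mixed source that needs twice as many modes} The idea is to force the signal to couple to $2ml$ squeezed quadratures, of which each mode can supply only one. Take $M=2ml$, and identify the space of detector $x$ quadratures with $\mathbb R^l\otimes\mathbb R^{2m}$. Choose distinct $\kappa_1,\dots,\kappa_l$ in $(\frac14,\frac12)$, and put $u_i=1/(1+\kappa_i)$ and $b^2=1/(16l)$. Let the signal couple to the $x$ quadratures only, with $K=K_x\oplus K_p$ and
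\begin{subequations}\label{example}
\begin{gather}
K_x=-\mathrm{diag}(\kappa_i)\otimes1,\qquad K_p=\tfrac34,\\
L=b\,(1,\dots,1)\otimes1,\\
Y_A=1-\delta-b^2\sum_iu_i .
\end{gather}
\end{subequations}
To fix $\delta$, let $e\in\mathbb R^l$ be a unit vector orthogonal to the vectors $(\kappa_i^j)_i$ with $0\le j\le l-2$. Then $e\cdot u\ne0$. Otherwise a polynomial $f$ of degree at most $l-2$ would satisfy $(1+\kappa)f(\kappa)=1$ at $l$ points, hence everywhere, which fails at $\kappa=-1$. We set $\delta=b^2(e\cdot u)^2/4$, so that $0<\delta\le1/64$.

This source is physical. The Schur complement of $1-K$ in $1-Y$ equals $\delta$, so $Y<1$. In $(Y-\tilde Y)/2$, the signal block exceeds $1/2$, the detector block exceeds $1/8$, and the off-diagonal block has norm at most $b\sqrt l=1/4$. Hence $Y\ge\tilde Y$.

Suppose that a $k$-mode model is exact up to $2l-1$. As a map onto the $x$ quadratures, $\Phi$ is an invertible Vandermonde matrix tensored with the identity. By Eq.~(\ref{necessary}), $O=\Phi'\Phi^{-1}$ satisfies $O^TO=1$ and $L'O=L$. Also, $\Phi'^TK'\Phi'$ and $\Phi^TK_x\Phi$ can differ only in their last diagonal block. This means that
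\begin{equation}
O^TK'O=K_x+ee^T\otimes\Delta
\end{equation}
for some symmetric $2m\times2m$ matrix $\Delta$. Evaluating $1-Y'>0$ on the vector $(\xi,\,bO(u\otimes\xi))$ gives
\begin{equation}
\delta\,|\xi|^2-b^2(e\cdot u)^2\,\xi^T\Delta\xi>0\qquad(\xi\ne0).
\end{equation}
Thus $\Delta<1/4$, and $K'$ is negative definite on the range $\mathcal S$ of $O$, which has dimension $2ml$. But $K'+JK'J^T\ge0$ by Eq.~(\ref{phys}), so $\mathcal S$ and $J\mathcal S$ intersect only in zero. It follows that $2k\ge4ml$. This proves (ii) and completes the proof of Theorem~1.

\subsection{Higher counts}

The reduced model remains accurate beyond the counts that it reproduces exactly. We measure its error by
\begin{equation}\label{eps}
\varepsilon=\sum_{j=0}^\infty\|\rho_j-\rho_j^{\rm mod}\|_1 ,
\end{equation}
the trace-norm distance between the joint states of the signal and the counter reading. The same number bounds the error for any detector whose response depends only on $\hat N_B$.

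\smallsection{Theorem 2} For even $n$, the model with $k=mn$ constructed above has
\begin{equation}\label{bound}
\varepsilon\le\frac{(m+1)\,2^{m+1}}{(1-r)^{m+2}}\;r^{n+1}.
\end{equation}
Conversely, for each $r_0\in(0,1)$ there is $c>0$ with the following property. For every $k$, some source with $m=1$ and $r\le r_0$ has $\varepsilon\ge c^{k+1}$ for all $k$-mode models.
\medskip

The proof is in Appendix~\ref{app:err}. The bound~(\ref{bound}) involves the source only through $m$ and its largest quadrature variance. It does not depend on $M$, and it holds even when the mean count is much larger than $n$. At fixed $m$ and $V_{\max}$, of order $\log(1/\varepsilon)$ detector modes are thus sufficient, and in general necessary. For weak heralding one also has $\varepsilon\le2\sum_{j>n}\Tr\rho_j$, directly from exactness.

\section{Application}\label{sec:app}

\subsection{Pulsed photon subtraction}

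We now turn to the spatio-temporal model of Ref.~\cite{TB}. The amplifier multiplies the variances of the two quadratures at each point $(x,y,t)$ by $e^{\pm2\gamma}$, where $\gamma(x,y,t)$ is proportional to the pump amplitude and has maximum $\gamma_0>0$. The homodyne mode $e_h$ is observed with overall transmission $\eta>0$, which includes the sampling beam splitter. The counter lies behind a fiber with mode $\phi_s(x,y)$ and a centered spectral slit of finite width $\Omega>0$. The transmission of this arm is an operator $\Pi$, a positive multiple of the projector onto the modes that pass both filters. As in Ref.~\cite{TB}, $\gamma$, $e_h$ and $\phi_s$ are positive Gaussians that factorize in space and time.

All mode functions can be chosen real, so the two quadratures decouple. Define
\begin{gather}
w_\pm=(e^{\pm2\gamma}-1)/2,\nonumber\\
S_\pm=\Pi^{1/2}w_\pm\Pi^{1/2},\qquad c_\pm=\Pi^{1/2}w_\pm e_h .
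\end{gather}
In each sector, $V-1$ has signal block $2\eta\langle e_h|w_\pm|e_h\rangle$, detector block $2S_\pm$ and off-diagonal block $2\sqrt\eta\,c_\pm$. Equation~(\ref{Vz}) then gives the Wigner functions $W_j$ of all the $\rho_j$,
\begin{subequations}\label{wigner}
\begin{gather}
\sum_jz^jW_j(x,p)=\frac{P(z)\,e^{-x^2/V_+-p^2/V_-}}{\pi\sqrt{V_+V_-}},\\
P(z)=\prod_\pm\det[1+(1-z)S_\pm]^{-1/2},
\end{gather}
where $x,p$ are the signal quadratures and
\begin{align}
V_\pm(z)={}&1+2\eta\langle e_h|w_\pm|e_h\rangle\nonumber\\
&-2\eta\Big\langle c_\pm\Big|\frac{1-z}{1+(1-z)S_\pm}\Big|c_\pm\Big\rangle .\label{Vpm}
\end{align}
\end{subequations}

\smallsection{Weak heralding} To first order in $\Pi$, the click probability is $P_1=\tr(\Pi\sinh^2\gamma)$. The normalized Wigner function for one click is that of the unconditioned signal multiplied by
\begin{equation}
1-\frac{A_+}{V_+}-\frac{A_-}{V_-}+\frac{2A_+x^2}{V_+^2}+\frac{2A_-p^2}{V_-^2},
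\end{equation}
with $A_\pm=\eta\|c_\pm\|^2/P_1$ and $V_\pm=V_\pm(1)$. This recovers the averaged Wigner function of Ref.~\cite{TB}.

\subsection{Required number of detector modes}

Let $k_n$ be the smallest number of detector modes in a model of this source that is exact up to $n$. For every gain and every slit width,
\begin{equation}\label{kn}
\lceil n/2\rceil\le k_n\le2\lceil n/2\rceil .
\end{equation}
The upper bound is Theorem~1 together with Appendix~\ref{app:ext}. Theorem~2 applies as well, with $r\le\tanh\gamma_0$.

To prove the lower bound, fix one sign and put
\begin{equation}
\alpha(t)=\int\!dx\,dy\,\phi_s^2w_\pm,\quad\chi(t)=\int\!dx\,dy\,\phi_sw_\pm e_h .
\end{equation}
The ratio $|w_\pm|/\gamma$ lies between two positive constants. Therefore $\alpha$, $\chi$ and $\chi/\alpha$ have constant sign, vanish nowhere, and decay like Gaussians. Let $\Pi_\Omega$ project onto the functions of $t$ whose spectrum lies in the slit. Up to constants, $S_\pm=\Pi_\Omega\alpha\Pi_\Omega$ and $c_\pm=\Pi_\Omega\chi$. On these band-limited functions, $S_\pm$ is trace class and injective.

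Suppose that $c_\pm$ were a finite combination of eigenvectors of $S_\pm$. Then $\Pi_\Omega\chi=\Pi_\Omega\alpha f$ for some square-integrable band-limited $f$. The Fourier transform of $\chi-\alpha f$ is entire and vanishes in the slit, so $f=\chi/\alpha$. But then $f$ is nonzero and has an entire Fourier transform, which cannot vanish outside the slit.

This contradiction shows that $V_\pm(z)$ in Eq.~(\ref{Vpm}) has infinitely many poles. The diagonal entries $F_\pm=(V_\pm-1)/(V_\pm+1)$ of $F$ are thus not rational. If $H_l$ were singular in one sector, the vectors $K^jL^T$ of that sector would span a finite-dimensional space, and Eq.~(\ref{F}) would be rational. Hence $H_l$ has rank $2l$ for every $l$, and Eq.~(\ref{rank}) gives the lower bound.

\smallsection{A test of one-mode models} In particular, no choice of parameters or dark-count statistics makes a model with one detector mode exact up to three counts for this source. This statement concerns exactness, and the discrepancy may well be small for a narrow slit. It can be tested on tomographic data. Expanding Eq.~(\ref{aF}) to second order in $\xi$ gives, in the Fock basis,
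\begin{equation}
F_\pm(z)=\frac{\langle1|G(z)|1\rangle\pm\sqrt2\,\langle2|G(z)|0\rangle}{\langle0|G(z)|0\rangle}.
\end{equation}
Independent dark counts cancel in this ratio. Its Taylor coefficients $f_{\pm,j}$ with $j\le3$ follow from $\rho_0,\dots,\rho_3$. When both $f_{\pm,1}$ are nonzero, Eq.~(\ref{rank}) shows that a one-mode model requires
\begin{equation}
f_{\pm,1}\,f_{\pm,3}=f_{\pm,2}^2
\end{equation}
for both signs. For the pulsed source the left side is strictly larger.

\section{Discussion and conclusions}\label{sec:disc}

We have shown that the size of an equivalent model for heralding is set by the number of counted photons, whatever the number of modes in the source. The reduction of Ref.~\cite{TB} concerned one click at small click probability. Theorem~1 holds for any count and any brightness, preserves the heralding probabilities, and has the best possible number of modes. It also justifies the practice of treating unmatched light as dark counts~\cite{Gerrits}, provided that enough modes are kept and that the dark counts may arrive in groups.

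Several ingredients are borrowed. Generating functions for counting on Gaussian states are standard, and the dependence of total counts on the covariance spectrum was analyzed in Ref.~\cite{Avagyan}. The construction for pure sources is Lanczos moment matching~\cite{Golub}, familiar from chain mappings of bosonic baths~\cite{Chin}. Interpolation that preserves physical realizability is used in the model reduction of linear quantum systems~\cite{Nurdin}. That problem concerns transfer functions and has no counterpart of the trace inequalities~(\ref{condB}). The new elements here are the Lemma, which meets these inequalities for mixed states, the matching lower bound, and an error bound independent of the size of the source.

Some questions remain. For mixed sources the model is obtained from a nonconvex minimization, and we make no claim about its computational cost. We have not shown that the $2m$ additional modes for the overflow outcome are necessary, nor that the rate in Eq.~(\ref{bound}) is the best one. Finally, the results concern one counter. Circuits in which several counters watch different outputs involve noncommuting projectors and will require a further argument.

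\appendix

\section{Gaussian integrals}\label{app:gauss}

\smallsection{Uncertainty relation} The condition $V+iJ\ge0$ implies $V>0$ and hence $Y<1$. For $Y<1$ we have $V+1=2(1-Y)^{-1}>0$. In terms of the projector $\Pi_J=(1-iJ)/2$, the condition reads $(1-Y)^{-1}\ge\Pi_J$. This is equivalent to $\|(1-Y)^{1/2}\Pi_J\|\le1$, and so to $\Pi_JY\Pi_J\ge0$. Now $\Pi_JY\Pi_J=\frac12(Y-\tilde Y)\Pi_J$, where $Y-\tilde Y$ is real and commutes with $J$. As $\Pi_J+\Pi_J^*=1$, this matrix is positive semidefinite exactly when $Y\ge\tilde Y$.

\smallsection{Generating operator} The Husimi function of the source is
\begin{equation}\label{husimi}
\langle\xi|\rho|\xi\rangle=\det(1-Y)^{1/2}\,e^{-\xi^T(1-Y)\xi/2}.
\end{equation}
For $0<z\le1$ we have $z^{\hat N_B/2}|\xi_B\rangle=e^{-(1-z)|\xi_B|^2/4}|\sqrt z\,\xi_B\rangle$. Passing from $\rho$ to $z^{\hat N_B/2}\rho z^{\hat N_B/2}$ therefore replaces $L$ by $\sqrt zL$ and $K$ by $zK$ in the exponent. The trace over $B$ is the integral with measure $d^{2M}\xi_B/(2\pi)^M$, which gives
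\begin{equation}\label{Graw}
G(z)=\left[\frac{\det(1-Y)}{\det(1-zK)}\right]^{1/2}\Gamma(F(z)).
\end{equation}
Equation~(\ref{G}) follows from $\det(1-zY)=\det(1-zK)\det[1-zF(z)]$ and $-\frac12\ln\det(1-zY)=\sum_j\nu_jz^j$.

By Eq.~(\ref{husimi}), $G(z)$ is proportional to a Gaussian state with $V(z)+1=2[1-F(z)]^{-1}$. Here $1-F(z)$ is the Schur complement of the detector block of $1-Y$, after $z^{-1}-1$ has been added to that block. Let $V_A$, $C$, $V_B$ be the blocks of $V$. The Woodbury identity, and Eq.~(\ref{Graw}) applied to $B$ alone, give
\begin{subequations}\label{Vz}
\begin{align}
V(z)&=V_A-C\,\frac{1-z}{2+(1-z)(V_B-1)}\,C^T,\\
\Tr G(z)&=\det[1+(1-z)(V_B-1)/2]^{-1/2}.
\end{align}
\end{subequations}

\section{Error estimates}\label{app:err}

For a power series, let $\|\cdot\|_*$ be the sum of the norms of its coefficients. We use the trace norm for operators on $A$ and the operator norm for matrices. Then $\varepsilon=\|G-DG'\|_*$, and $\|\cdot\|_*$ is submultiplicative under multiplication by scalar series.

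\smallsection{Upper bound} We first show that $\|F(z)\|\le r$ for $|z|<1/r$. Given a complex vector $\xi$, let $u=(1-zK)^{-1}L^T\xi$. The matrix $Y$ maps $(\xi,zu)$ to $(F\xi,u)$. Hence $|F\xi|^2+|u|^2\le r^2|\xi|^2+r^2|z|^2|u|^2$, which gives the claim.

Next, let $F$ be complex symmetric with $\|F\|<1$. The Bargmann kernel of $\Gamma(F)$ is $\exp(\xi^TF\xi/2)$, where $\xi$ is a unitary linear combination of the $2m$ Bargmann variables. By the Takagi factorization, its squared Hilbert--Schmidt norm is $\det(1-F^\dagger F)^{-1/2}$. For $\|F\|\le r$, write
\begin{equation}
\Gamma(F)=r^{\hat N_A/4}\,\Gamma(F/\sqrt r)\,r^{\hat N_A/4}.
\end{equation}
H\"older's inequality for Schatten norms then gives
\begin{equation}
\|\Gamma(F)\|_1\le(\Tr r^{\hat N_A})^{1/2}\|\Gamma(F/\sqrt r)\|_2\le(1-r)^{-m}.
\end{equation}
Since also $|\det(1-zF)|^{1/2}\le2^m$, we have $\|\Theta(z)\|_1\le b_0\equiv[2/(1-r)]^m$ for $|z|<1/r$. By Cauchy's estimate, the $j$th coefficient of $\Theta$ has norm at most $b_0r^j$. The same holds for $\Theta'$, and the two agree through order $n$. Therefore
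\begin{equation}\label{thetabounds}
\|\Theta\|_*\le\frac{b_0}{1-r},\qquad\|\Theta-\Theta'\|_*\le\frac{2b_0r^{n+1}}{1-r}.
\end{equation}

Let $Q_0$ be the compound Poisson generating function with rates $\nu_j$ for $j\le n$ and $\mu_j$ for $j>n$. By Eq.~(\ref{dark}), $Q=Q_0Q_1$ and $DQ'=Q_0Q_2$, where $Q_1$ and $Q_2$ are compound Poisson with the same total rate $\sigma'$. Both give probability $e^{-\sigma'}$ to zero, so $\|Q-DQ'\|_*\le2\sigma'$. The matrix $Y'$ has size $2m(n+1)$ and norm at most $r$, whence
\begin{equation}\label{sigmabound}
\sigma'\le m(n+1)\sum_{j>n}\frac{r^j}{j}\le\frac{m\,r^{n+1}}{1-r}.
\end{equation}
Finally,
\begin{equation}
G-DG'=(Q-DQ')\Theta+DQ'(\Theta-\Theta')
\end{equation}
and $\|DQ'\|_*=1$. Inserting Eqs.~(\ref{thetabounds}) and (\ref{sigmabound}) gives Eq.~(\ref{bound}).

\smallsection{Lower bound} Take the source~(\ref{chain}) with $l=k+1$. Below, $C_1,C_2,\dots$ depend only on $r_0$. The basis vector of detector site $j+1$ is obtained from that of site $1$ by a polynomial $P_j$ in the adjacency matrix of the detector path, where $P_{j+1}=\lambda P_j-P_{j-1}$. The absolute values of the coefficients of $P_j$ sum to at most $2^j$. Hence $\|\Phi^{-1}\|\le C_1^l$, and $H_l\ge C_1^{-2l}$.

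By Eq.~(\ref{Graw}), $1/a(z)=[\det(1-zK)/\det(1-Y)]^{1/2}$. Each factor $(1-z\lambda)^{1/2}$ with $|\lambda|<1$ has norm at most $2$, so $\|1/a\|_*\le C_2^l$. Also $\|F\|_*\le1/(1-r_0)$.

Let $a_{\rm mod}$ be the prefactor in Eq.~(\ref{aF}) for a $k$-mode model, dark counts included. Both $a$ and $aF$ are fixed linear combinations of Fock matrix elements of $G$. Thus $\|a-a_{\rm mod}\|_*\le\varepsilon$ and $\|aF-a_{\rm mod}F'\|_*\le C_3\varepsilon$. Either $\varepsilon\ge C_2^{-l}/2$ and we are done, or a Neumann series gives $\|1/a_{\rm mod}\|_*\le2C_2^l$. In the second case, the identity
\begin{equation}
F'-F=\frac{(a_{\rm mod}F'-aF)+(a-a_{\rm mod})F}{a_{\rm mod}}
\end{equation}
yields $\|H'_l-H_l\|\le C_4^l\varepsilon$. But $H_l'$ has size $2l$ and rank at most $2k<2l$. Hence $C_4^l\varepsilon\ge C_1^{-2l}$, which completes the proof of Theorem~2.

\section{Continuum of modes and displacements}\label{app:ext}

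\smallsection{Infinitely many modes} Let the source have infinitely many detector modes and a finite mean photon number $\bar N$. Trace out all but the first $M$ of them. This does not increase $V_{\max}$. It changes the heralded states, in the norm~(\ref{eps}), by at most twice the probability of finding a photon in the discarded modes, which tends to zero as $M\to\infty$.

The reduced matrices $Y'$ of the truncated sources have a fixed size and satisfy~(\ref{condC}), so they lie in a compact set of physical matrices. Their dark-count rates obey $\sum_jj\mu_j\le\sum_jj\nu_j\le\bar N$. Along a subsequence, $Y'$ therefore converges and the rates converge in $\ell^1$. The heralded states of the models then converge in the norm~(\ref{eps}). Parts (i) and (iii) of Theorem~1 and the bound~(\ref{bound}) pass to the limit. Since $V-1$ is compact, its truncations converge in norm, so Eqs.~(\ref{F}) and (\ref{rank}) remain valid too.

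\smallsection{Displaced states} Let the Gaussian state have matrix $Y$ and a nonzero mean $\bar\xi$. Add one signal mode $A_0$, with symplectic form $J_0$, and consider the centered source
\begin{equation}
Y_{\rm ext}=\begin{pmatrix}0&\epsilon\ell^T\\ \epsilon\ell&Y\end{pmatrix}.
\end{equation}
The first column of $\ell$ is $(1-Y)\bar\xi$, and the second is fixed by $\ell J_0=-J\ell$. Then $Y_{\rm ext}-\tilde Y_{\rm ext}=0\oplus(Y-\tilde Y)$, so $Y_{\rm ext}$ is physical for small $\epsilon>0$. By Eq.~(\ref{husimi}), projecting $A_0$ onto the coherent state $\xi_0=(1/\epsilon,0)$ gives the displaced state times a positive constant.

Apply Theorem~1(iii) to $Y_{\rm ext}$ and make the same projection in the model. The constant is unchanged, because the unconditioned state of $A_0$ is preserved. The result is a displaced Gaussian model with $2(m+1)(\lceil n/2\rceil+1)$ detector modes, which reproduces the outcomes $0,\dots,n$ and the overflow exactly. We do not claim that this number is optimal.

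\end{document}
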